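\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pv}{\mathrm{p.v.}\!}

\begin{document}
\title{\textbf{A short proof of existence and finite propagation\\ for porous medium flow with fractional pressure}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Caffarelli and V\'azquez that the equation
$$
\partial_t u=\nabla\cdot(u\nabla p),\qquad p=(-\Delta)^{-s}u,\qquad 0<s<1,
$$
has bounded weak solutions with finite speed of propagation. The right-hand side is written as one singular integral, whose integrand is estimated pointwise. A single family of barriers then gives both exponential tails and compact support, with constant speed for every $s$. Only one approximation is needed.
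\end{abstract}

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq}
\partial_t u=\nabla\cdot(u\nabla \cK u),\qquad \cK=(-\Delta)^{-s},\qquad u(x,0)=u_0(x),
\end{equation}
for $x\in\ren$ and $t>0$. The unknown $u\ge0$ is a density transported by the velocity $-\nabla p$, where the pressure $p=\cK u$ is its Riesz potential. We assume throughout that $0<s<1$, with $s<1/2$ if $n=1$.

Caffarelli and V\'azquez \cite{CV} proved that bounded, exponentially decaying data give a bounded weak solution that conserves mass and satisfies two energy inequalities. They also proved that its support stays compact if it is compact initially. These are Theorems 4.1 and 5.1 of \cite{CV}, in the numbering of the arXiv version. We prove both, together with the tail bounds and the formula for the speed.

The difficulty is the lack of a comparison principle. In the expression $\nabla u\cdot\nabla p+u\Delta p$, the first term has no sign at a point where $u$ touches a barrier. The key idea of \cite{CV} is that the harmful part of this term can be absorbed by part of the second. To carry it out, the integrals for $\nabla p$ and $\Delta p$ are cut into several regions. This is done once for exponential barriers and again for parabolic ones, and for $s\ge1/2$ the argument is iterated over time intervals. The solution is built through an approximation with four parameters.

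Several later works revisit the theorem. Biler, Imbert and Karch \cite{BIK} construct solutions for a more general pressure law by vanishing viscosity and Duhamel's formula. Imbert \cite{Im} proves finite propagation for that model. His paper is the closest to ours. It has a contact lemma for general radial barriers, based on a splitting into four regions, followed by a barrier construction for short times, an estimate of an error term and, for $s\ge1/2$, an iteration in time. Stan, del Teso and V\'azquez \cite{STV1,STV2} extend the method of \cite{CV} to nonlinear mobilities. Existence also follows from a gradient flow scheme \cite{LMS} and, in bounded domains, from a finite volume scheme \cite{TGJ}.

\medskip

\noindent{\sc The present proof.} We keep the contact method and the absorption idea of \cite{CV,Im}, and the viscous approximation of \cite{BIK}. The simplification comes from two observations.

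\noindent(1) The two nonlocal terms need not be estimated separately. Their sum is one integral of the increments of $u$ against a weight that is affine in the increment variable. We bound the integrand by distinguishing the two signs of the weight. The result, Lemma \ref{lem.contact}, involves no barrier and no time variable.

\noindent(2) For a plane wave whose profile is a parabola with an exponential foot, viscosity only changes the speed. This barrier is positive and $C^2$, so the center and the free boundary need no separate analysis. A wide foot gives the tail bound and a shrinking foot gives compact support, in both cases for all times at once.

For $s\ge 1/2$ we obtain constant speeds, where \cite{CV} has increasing functions of time. One assertion of \cite[Theorem 4.1]{CV} needs a correction: the square integrability of $\nabla(-\Delta)^{-s/2}u$ holds on every finite time interval, but not on $(0,\infty)$ as printed there. We show in Section \ref{sec.comm} that the latter fails for every nonzero solution.

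\medskip

\noindent{\bf Organization of the paper.} Section \ref{sec.basic} contains the pointwise estimate. Section \ref{sec.app} solves the viscous problem. In Section \ref{sec.ex} we introduce the barriers and prove the existence result, Theorem \ref{thm.ex}. Finite propagation, Theorem \ref{thm.fp}, follows in Section \ref{sec.fp}. Section \ref{sec.appendix} records the standard formulas for $\cK$ that we use, and Section \ref{sec.comm} contains comments.

\medskip

\noindent{\bf Notation.} We write $Q=\ren\times(0,\infty)$, $Q_T=\ren\times(0,T)$, $\cH=\cK^{1/2}$ and $\hat w(\xi)=\int e^{-ix\cdot\xi}w\,dx$. We also put
$$
\beta=2-2s,\quad J(y)=|y|^{2s-n-2},\quad S(w)=\int w\log w\,dx,\quad D(w)=\|\nabla\cH w\|_2^2 .
$$
Principal values are limits of integrals over the annuli $r<|y|<1/r$ as $r\to0$, so odd integrands contribute nothing. We fix an even mollifier $0\le\eta\in C_c^\infty(B_1)$ of integral one and set $\eta_\ve=\ve^{-n}\eta(\cdot/\ve)$.

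We also fix $\gamma\in(0,1)$ with $\gamma>1-2s$, and denote the H\"older seminorm by $[\,\cdot\,]_\gamma$. The spaces $Y_k$ and $X_k$ are the completions of $C_c^\infty(\ren)$ for the norms
$$
\|w\|_{Y_k}=\sum_{|\alpha|\le k}\big(\|\partial^\alpha w\|_1+\|\partial^\alpha w\|_\infty\big),\qquad
\|w\|_{X_k}=\|w\|_{Y_k}+\sum_{|\alpha|\le k}[\partial^\alpha w]_\gamma .
$$
Their elements vanish at infinity.

\section{The basic estimate}\label{sec.basic}

For $u\in X_2$ let $\cN(u)=\nabla\cdot(u\nabla\cK u)$. The singular integrals \eqref{sing} for $\nabla\cK u$ and $\Delta\cK u$ combine into
\begin{equation}\label{one}
\cN(u)(x)=\kappa\ \pv\int\big(\beta u(x)+\nabla u(x)\cdot y\big)\big(u(x+y)-u(x)\big)J(y)\,dy,
\end{equation}
with $\kappa=\kappa(n,s)>0$. Where the first factor is nonnegative we can use an upper bound for $u(x+y)$. Where it is negative, $u(x)$ is small, and the bound $u(x+y)\ge0$ is enough.

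\begin{lem}\label{lem.contact}
Let $u\in X_2$ satisfy $0\le u\le L$ and $\int u\le M$, and let $\rho>0$. Suppose that at some point $x$
\begin{equation}\label{parab}
u(x+y)\le u(x)+\nabla u(x)\cdot y+L\rho^{-2}|y|^2\qquad\mbox{for all } y\in\ren .
\end{equation}
Then
\begin{equation}\label{contact}
\cN(u)(x)\le \frac{V(\rho)}2\Big(|\nabla u(x)|+\frac{u(x)}{\rho}\Big),
\end{equation}
where, for a constant $C_0=C_0(n,s)$,
\begin{equation}\label{V}
V(\rho)=\begin{cases}C_0L\rho^{2s-1}&\mbox{if } s<1/2,\\[2pt]
C_0\big(L\rho^{2s-1}+M\rho^{2s-1-n}\big)&\mbox{if } s\ge1/2.\end{cases}
\end{equation}
\end{lem}

\begin{proof}
Replacing $u$ by $L^{-1}u(\rho\,\cdot)$ and $M$ by $M/(L\rho^n)$, we may assume that $L=\rho=1$. Put
$$
h=u(x),\quad g=\nabla u(x),\quad \ell=g\cdot y,\quad \omega=\beta h+\ell,\quad d=u(x+y)-h .
$$
The integrand in \eqref{one} is $\omega dJ$, and we know that $-h\le d\le\ell+|y|^2$. The choice $y=-g/2$ shows that $|g|^2\le4h$. Hence $\ell^2\le4h|y|^2$ for all $y$.

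$\bullet$ Let $|y|\le1$. If $\omega\ge0$, then
$$
\omega d\le\omega(\ell+|y|^2)=\beta h\ell+\ell^2+\omega|y|^2 .
$$
If $\omega<0$, then $\beta h<|\ell|$ and $\omega d\le|\omega|h\le|\ell|h$, so that
$$
\omega d-\beta h\ell\le(1+\beta)h|\ell|\le(1+\beta^{-1})\ell^2 .
$$
In both cases $\omega d\le\beta h\ell+C(h+|g|)|y|^2$ with $C=C(s)$.

$\bullet$ Let $|y|>1$. Then
$$
\omega d=\omega\,u(x+y)-\beta h^2-h\ell\le-h\ell+(\beta h+|g|)\,|y|\,u(x+y).
$$

The terms $\beta h\ell$ and $-h\ell$ are odd in $y$ and drop out of the principal value. Therefore
$$
\cN(u)(x)\le C(h+|g|)\Big(\int_{|y|\le1}|y|^{2s-n}\,dy+\int_{|y|>1}u(x+y)\,|y|^{2s-n-1}\,dy\Big).
$$
The first integral is finite. The second is at most $M$. If $s<1/2$, it is also bounded by a constant depending only on $n$ and $s$, because $u\le1$.
\end{proof}

\section{Existence I. The viscous problem}\label{sec.app}

\noindent{\bf Definition.} As in \cite{CV}, a function $u\in L^1(Q_T)$ is a weak solution of \eqref{eq} in $Q_T$ if $\cK u\in L^1(0,T;W^{1,1}_{loc})$, $u\nabla\cK u\in L^1(Q_T)$, and
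\begin{equation}\label{weak}
\iint u\,(\phi_t-\nabla\cK u\cdot\nabla\phi)\,dxdt+\int u_0\,\phi(x,0)\,dx=0
\end{equation}
for all $\phi\in C^1_c(\ren\times[0,T))$.

\medskip

Let $0\le u_0\in L^1\cap L^\infty$ and $M=\int u_0$. For $0<\ve\le1$ we consider
\begin{equation}\label{visc}
u_t=\ve\Delta u+\nabla\cdot(u\nabla\cK u),\qquad u(0)=u_0^\ve:=\eta_\ve\star u_0 .
\end{equation}
The nonlinear term has order $2-2s<2$, so the kernel does not need to be regularized. The fixed point argument below is a version of the one in \cite{BIK}, set in spaces that give classical solutions directly.

\begin{prop}\label{prop.app}
Problem \eqref{visc} has a solution $u=u^\ve$ in $C([0,\infty);X_2)\cap C^1([0,\infty);Y_0)$. It satisfies $0\le u\le\|u_0\|_\infty$ and $\int u(t)\,dx=M$. For $0\le t_1<t_2$,
\begin{equation}\label{E2}
\frac12\|\cH u(t_2)\|_2^2+\int_{t_1}^{t_2}\!\!\int u\,|\nabla\cK u|^2\,dxdt\le\frac12\|\cH u(t_1)\|_2^2 .
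\end{equation}
If $u\log u$ is integrable at the times $0$ and $t$, then
\begin{equation}\label{E1}
S(u(t))+\int_0^tD(u(\tau))\,d\tau\le S(u(0)).
\end{equation}
\end{prop}

\begin{proof}
$\bullet$ {\bf Local existence.} Write $X_{-1}=Y_0$. By \eqref{gradK} and the Leibniz rule, for $k=0,1,2$,
\begin{equation}\label{prod}
\|v\nabla\cK w\|_{Y_k}\le C\|v\|_{Y_k}\|w\|_{X_k},\qquad
\|w\nabla\cK w\|_{Y_k}\le C\|w\|_{X_{k-1}}\|w\|_{X_k}.
\end{equation}
With $\theta=(1+\gamma)/2<1$, the heat kernel satisfies
$$
\|\nabla e^{\ve t\Delta}F\|_{X_k}\le C_{\ve,T}\,t^{-\theta}\|F\|_{Y_k}\qquad\mbox{for } 0<t\le T.
$$
By the first bound in \eqref{prod}, the contraction principle solves
\begin{equation}\label{duh}
u(t)=e^{\ve t\Delta}u_0^\ve+\int_0^t\nabla\cdot e^{\ve(t-\tau)\Delta}(u\nabla\cK u)(\tau)\,d\tau
\end{equation}
in $C([0,T];X_2)$, for a time $T$ that depends on the data only through $\|u_0^\ve\|_{X_2}$. The solution continues as long as its $X_2$ norm stays bounded. The right-hand side of \eqref{visc} is continuous in time with values in $Y_0$, so $u$ is $C^1$ in time with values in $Y_0$.

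On compact time intervals, $u$ tends to zero uniformly as $|x|\to\infty$, its derivatives up to order two are integrable, and those of $p=\cK u$ are bounded. Thus the extrema used below are attained and the integrations by parts are justified.

$\bullet$ {\bf Mass and pointwise bounds.} Integration of the equation gives $\int u(t)=M$. Fix a compact interval $[0,T]$ of existence and take $\lambda>\sup|\Delta p|$. At a negative minimum of $e^{-\lambda t}u$ we would have
$$
\lambda u\ge u_t\ge u\Delta p>\lambda u.
$$
Hence $u\ge0$. At a positive maximum of $e^{-t}(u-\|u_0\|_\infty)$ we would have $u_t>0$, while $\Delta u\le0$ and, by \eqref{one}, $\cN(u)\le0$. Hence $u\le\|u_0\|_\infty$.

$\bullet$ {\bf Global existence.} Suppose the maximal time of existence $T$ is finite. We have just bounded $u$ in $X_{-1}$ on $[0,T)$. If $u$ is bounded there in $X_{k-1}$, then \eqref{duh} and the second bound in \eqref{prod} give the linear inequality
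$$
\|u(t)\|_{X_k}\le C+C\int_0^t(t-\tau)^{-\theta}\|u(\tau)\|_{X_k}\,d\tau .
$$
Multiplying by $e^{-\lambda t}$, with $\lambda$ so large that $C\int_0^\infty\tau^{-\theta}e^{-\lambda\tau}d\tau\le1/2$, we see that $u$ is bounded in $X_k$. Taking $k=0,1,2$ in turn contradicts the maximality of $T$.

$\bullet$ {\bf Energy estimates.} Inequality \eqref{E2} follows from
$$
\frac12\frac{d}{dt}\|\cH u\|_2^2=\int p\,u_t\,dx=-\ve D(u)-\int u|\nabla p|^2\,dx .
$$
For \eqref{E1}, let $0<\mu<1$ and $F_\mu(u)=u\log(u+\mu)+\mu\log(1+u/\mu)$. Since $F_\mu''(u)=1/(u+\mu)$,
$$
\frac d{dt}\int F_\mu(u)\,dx\le-\int\frac{u}{u+\mu}\,\nabla u\cdot\nabla p\,dx .
$$
Integrate in time and let $\mu\to0$. Dominated convergence applies, because $|F_\mu(u)|\le|u\log u|+Cu$ and $|\nabla u||\nabla p|$ is integrable. Since $\nabla u=0$ where $u=0$, and $\int\nabla u\cdot\nabla p\,dx=D(u)$, we obtain \eqref{E1}.
\end{proof}

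\section{Existence II. Tail control and passage to the limit}\label{sec.ex}

From now on $L>0$ is any upper bound for $u_0$, $M=\int u_0$, and $V$ is given by \eqref{V}. Here is the existence result.

\begin{thm}\label{thm.ex}
Let $0\le u_0\le Ae^{-a|x|}$ with $A,a>0$. There is a function
$$
u\in C([0,\infty);L^1(\ren))\cap L^\infty(Q)
$$
which, for every $T>0$, is a weak solution of \eqref{eq} in $Q_T$ with $\nabla\cH u\in L^2(Q_T)$. For all $t\ge0$ it satisfies
$$
\int u(t)\,dx=M,\qquad 0\le u(t)\le\|u_0\|_\infty,
$$
and the tail bound
\begin{equation}\label{tail}
u(x,t)\le Ae^{Ct-a|x|},\qquad C=aV(1/a).
\end{equation}
The first energy inequality \eqref{E1} holds for all $t>0$, with $u(0)=u_0$. The second one, \eqref{E2}, holds for all $0\le t_1<t_2$.
\end{thm}

Since $M\le C_nAa^{-n}$, the constant in \eqref{tail} can be taken to depend only on $n,s,a,L,A$. For $s<1/2$ it equals $C_0La^{2-2s}$.

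\subsection{Barriers and tail control}

For $0<\delta\le1$ define
$$
f_\delta(r)=\begin{cases}(\delta-r)^2+\delta^2&\mbox{if } r\le0,\\[2pt] 2\delta^2e^{-r/\delta}&\mbox{if } r\ge0 .\end{cases}
$$
This function is positive, decreasing and of class $C^2$, and
\begin{equation}\label{f}
f_\delta''\le2,\qquad \delta f_\delta''\le|f_\delta'|,\qquad f_\delta\le|f_\delta'|\ \mbox{ wherever } f_\delta\le1 .
\end{equation}
For $r\ge0$ these facts are immediate. For $r\le0$ put $q=\delta-r\ge\delta$. Then $f_\delta''=2$, $|f_\delta'|=2q$ and $q^2\le f_\delta\le2q^2$, which gives \eqref{f}.

\begin{prop}\label{prop.barrier}
Let $\rho>0$, $b\in\RR$ and $0<\delta\le1$. If $u_0(x)\le Lf_\delta\big((|x|-b)/\rho\big)$, then for all $x\in\ren$ and $t\ge0$
\begin{equation}\label{barrier}
u^\ve(x,t)\le Lf_\delta\Big(\frac{|x|-b-\ve-ct}{\rho}\Big),\qquad c=V(\rho)+\frac{\ve}{\delta\rho}.
\end{equation}
\end{prop}

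\begin{proof}
Write $u=u^\ve$ and $V=V(\rho)$. It is enough to show that, for every unit vector $e$, the solution stays below the plane wave
$$
U(x,t)=Lf_\delta\big((x\cdot e-b-\ve-ct)/\rho\big).
$$
This holds at $t=0$, because $f_\delta$ decreases and $|x-z|\ge x\cdot e-\ve$ for $|z|\le\ve$. We have $U_t=c|\nabla U|$ and, by \eqref{f},
$$
\nabla^2U\le\frac{2L}{\rho^2}I,\qquad \Delta U\le\frac{|\nabla U|}{\delta\rho},\qquad U\le\rho|\nabla U|\ \mbox{ wherever } U\le L .
$$

Suppose that $u>U$ somewhere in $\ren\times[0,T]$. Then $e^{-Vt/\rho}(u-U)$ attains a positive maximum over this set, at a point $(x,t)$ with $t>0$. Let $m=u-U>0$ at that point. There we have
$$
U<L,\qquad \nabla u=\nabla U,\qquad \Delta u\le\Delta U,\qquad u_t\ge U_t+Vm/\rho.
$$
Moreover $u(x+y,t)-u(x,t)\le U(x+y,t)-U(x,t)$ for all $y$, so \eqref{parab} holds. The equation and Lemma \ref{lem.contact} give
$$
c|\nabla U|+\frac{Vm}{\rho}\le u_t\le\frac{\ve}{\delta\rho}|\nabla U|+\frac V2\Big(|\nabla U|+\frac{U+m}{\rho}\Big)\le c|\nabla U|+\frac{Vm}{2\rho}.
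$$
This contradicts $m>0$.
\end{proof}

To control the tails, take $\delta=1$ and $\rho=1/a$, and define $b$ by $2Le^{ab}=A$. We have $\min\{1,2e^{-r}\}\le f_1(r)\le2e^{-r}$ for all $r$. So the proposition applies to the data of Theorem \ref{thm.ex}, and it yields
\begin{equation}\label{tail.eps}
u^\ve(x,t)\le A\exp\big(a\ve+(aV(1/a)+\ve a^2)\,t-a|x|\big).
\end{equation}

\subsection{Passage to the limit}

We now prove Theorem \ref{thm.ex}, except for the strong continuity in time.

\medskip

\noindent$\bullet$ {\bf Uniform bounds.} Fix $T>0$. By \eqref{tail.eps}, for $t\le T$ all the functions $u^\ve(t)$ belong to a set
$$
\mathcal C=\{w:\ 0\le w\le A_Te^{-a|x|}\},
$$
which is bounded, closed and convex in $L^2$. On $\mathcal C$ we have $|w\log w|\le Ce^{-a|x|/2}$. Therefore $S$ is bounded on $\mathcal C$ and continuous for the $L^2$ norm. Being convex, it is also weakly lower semicontinuous there. From \eqref{E1}, \eqref{E2} and $\|\cH u_0^\ve\|_2\le\|\cH u_0\|_2$ we get
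\begin{equation}\label{unif}
\int_0^TD(u^\ve)\,dt\le C_T,\qquad \int_0^\infty\|u^\ve\nabla\cK u^\ve\|_1^2\,dt\le\frac M2\|\cH u_0\|_2^2,
\end{equation}
where the second bound uses the Cauchy--Schwarz inequality in $x$.

\medskip

\noindent$\bullet$ {\bf Compactness.} The Fourier transforms satisfy $|\hat u^\ve|\le M$ and, for $t\le T$, $|\nabla_\xi\hat u^\ve|\le C_T$. The equation gives
$$
|\partial_t\hat u^\ve|\le M|\xi|^2+|\xi|\,\|u^\ve\nabla\cK u^\ve\|_1 .
$$
By \eqref{unif} and the Arzel\`a--Ascoli theorem, $\hat u^\ve$ converges locally uniformly on $\ren\times[0,\infty)$ along a sequence $\ve\to0$, which we now fix. Since $u^\ve(t)$ is bounded in $L^2$, there is a function $u$ such that
\begin{equation}\label{weakconv}
u^\ve(t)\rightharpoonup u(t)\quad\mbox{in } L^2\quad\mbox{for every } t\ge0 .
\end{equation}
The curve $u(t)$ is weakly continuous in $L^2$ and starts at $u_0$. Weak limits preserve pointwise bounds, so $0\le u\le\|u_0\|_\infty$ and \eqref{tail} holds. The mass is $\hat u(0,t)=M$. By Fatou's lemma in the variables $(\xi,t)$,
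\begin{equation}\label{fatou}
\int_0^TD(u)\,dt\le\liminf_{\ve\to0}\int_0^TD(u^\ve)\,dt<\infty .
\end{equation}

We claim that the following convergences are strong:
\begin{equation}\label{strong}
\begin{gathered}
u^\ve\to u\quad\mbox{and}\quad\nabla\cK u^\ve\to\nabla\cK u\quad\mbox{in } L^2(Q_T),\\
\cH u^\ve(t)\to\cH u(t)\quad\mbox{in } L^2\quad\mbox{for every } t\ge0 .
\end{gathered}
\end{equation}
By Plancherel's theorem we must estimate $|\xi|^{2\sigma}|\hat u^\ve-\hat u|^2$ for $\sigma=0$, $1-2s$ and $-s$, respectively. In each case $2\sigma>-n$. So the integral over $|\xi|\le R$ tends to zero, uniformly for $t\le T$. In the first two cases $\sigma<1-s$, and by \eqref{unif} and \eqref{fatou} the integral over $\{|\xi|>R\}\times(0,T)$ is at most $CR^{-2(1-s-\sigma)}$. In the third case, at a fixed time, the integral over $|\xi|>R$ is at most $CR^{-2s}$ by the $L^2$ bound. Letting $\ve\to0$ and then $R\to\infty$ proves \eqref{strong}. The same splitting shows that $\nabla\cK u\in L^2(Q_T)$.

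\medskip

\noindent$\bullet$ {\bf The equation and the energy inequalities.} By \eqref{strong}, $u^\ve\nabla\cK u^\ve\to u\nabla\cK u$ in $L^1(Q_T)$. Also $\ve\iint u^\ve\Delta\phi\to0$ for smooth test functions $\phi$. This gives \eqref{weak} for such $\phi$, and by density for all admissible ones. Since $\cK u$ is bounded and $\nabla\cK u\in L^2(Q_T)$, the function $u$ is a weak solution.

Inequality \eqref{E1} passes to the limit by \eqref{fatou}, the weak lower semicontinuity of $S$, and the convergence $S(u_0^\ve)\to S(u_0)$. In \eqref{E2}, the terms at $t_1$ and $t_2$ converge by \eqref{strong}. For the remaining term we apply Fatou's lemma along a subsequence on which $u^\ve$ and $\nabla\cK u^\ve$ converge almost everywhere.

\subsection{Continuity in time}

It remains to show that $u\in C([0,\infty);L^1)$. By \eqref{tail} it is enough to prove continuity in $L^2$. As $u$ is weakly continuous, this follows from the inequality
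\begin{equation}\label{cont}
\big|\,\|u(t_2)\|_2^2-\|u(t_1)\|_2^2\,\big|\le CL\int_{t_1}^{t_2}D(u)\,dt,\qquad 0\le t_1<t_2 .
\end{equation}
We prove it by a commutator computation of the kind used in \cite{DL,CET}.

Put $v=\nabla\cK u$ and $E_\nu(t)=\int u\,(\eta_\nu\star u)\,dx$. Since $u_t=\nabla\cdot(uv)$ with $uv\in L^2(Q_T)$, the function $E_\nu$ is absolutely continuous, and $E_\nu'=-2\int uv\cdot\nabla\eta_\nu\star u\,dx$. We symmetrize, using that $\nabla\eta_\nu$ is odd, and then write $u(y)=u(x)-(u(x)-u(y))$:
\begin{align*}
E_\nu'&=-\iint u(x)u(y)\,\big(v(x)-v(y)\big)\cdot\nabla\eta_\nu(x-y)\,dxdy\\
&=\iint u(x)\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)\cdot\nabla\eta_\nu(x-y)\,dxdy\\
&\qquad+\int u^2\,\nabla\cdot(\eta_\nu\star v)\,dx .
\end{align*}
By Plancherel's theorem and the bound $|e^{i\zeta}-1|\le2|\zeta|^\alpha$ for $0<\alpha<1$,
$$
\|u(\cdot+z)-u\|_2\le2|z|^{1-s}D(u)^{1/2},\qquad \|v(\cdot+z)-v\|_2\le2|z|^{s}D(u)^{1/2}.
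$$
So the last double integral is bounded in absolute value by
$$
4LD(u)\int|z||\nabla\eta_\nu(z)|\,dz=CLD(u).
$$
Since $\nabla\cdot v=-(-\Delta)^{1-s}u$ and $|\hat\eta_\nu|\le1$, the other term is bounded in absolute value by $D(u^2)^{1/2}D(u)^{1/2}$. This is at most $2LD(u)$, by \eqref{gagl}. Hence $|E_\nu'|\le CLD(u)$, with $C$ independent of $\nu$. Integrating in time and letting $\nu\to0$ gives \eqref{cont}. The proof of Theorem \ref{thm.ex} is complete.\qed

\section{Finite propagation}\label{sec.fp}

Bounded data with compact support satisfy the hypothesis of Theorem \ref{thm.ex}. For them we use the same barriers and let the foot shrink.

\begin{thm}\label{thm.fp}
Let $0\le u_0\le L$ have compact support, and let $u$ be the solution constructed in Theorem \ref{thm.ex}. Then $u(t)$ has compact support for every $t>0$. More precisely, if $u_0(x)\le a\,(b-|x|)_+^2$ with $a,b>0$, then
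\begin{equation}\label{fp}
u(x,t)\le a\,(b+Ct-|x|)_+^2\qquad\mbox{for all } t\ge0,
\end{equation}
where $C=V(\sqrt{L/a})$. That is,
$$
C=\begin{cases}C_0\,L^{\frac12+s}a^{\frac12-s}&\mbox{if } s<1/2,\\[3pt]
C_0\,L^{\frac12+s}a^{\frac12-s}\big(1+Ma^{\frac n2}L^{-1-\frac n2}\big)&\mbox{if } s\ge1/2.\end{cases}
$$
\end{thm}

\begin{proof}
Take $\rho=\sqrt{L/a}$. Since $f_\delta(r)\ge(-r)_+^2$, Proposition \ref{prop.barrier} applies for every $\delta\in(0,1]$. Letting $\ve\to0$ in \eqref{barrier} and using \eqref{weakconv}, we get for every $t$ and almost every $x$
$$
u(x,t)\le Lf_\delta\big((|x|-b-V(\rho)t)/\rho\big).
$$
As $\delta\to0$ we have $f_\delta(r)\to(-r)_+^2$, which gives \eqref{fp}.

Finally, if $u_0$ vanishes outside $B_R$, then the hypothesis holds with $a=L/\rho^2$ and $b=R+\rho$, for any $\rho>0$.
\end{proof}

\subsection{Growth of the support}

The solution $u$ does not depend on the parameters of the barrier, so we are free to choose $\rho$ in terms of $t$.

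\begin{cor}
If $u_0$ vanishes outside $B_R$, then for every $\rho>0$ the function $u(t)$ vanishes for $|x|>R+\rho+V(\rho)t$. If $s<1/2$, it vanishes for $|x|>R+(1+C_0)(Lt)^{1/(2-2s)}$.
\end{cor}

\begin{proof}
The first statement is \eqref{fp} with $a=L/\rho^2$ and $b=R+\rho$. For the second, take $\rho=(Lt)^{1/(2-2s)}$.
\end{proof}

\section{Appendix. The Riesz potential}\label{sec.appendix}

We use the following classical facts; see \cite[Chapter V]{St} and \cite[Section 3]{DPV}.

The operator $\cK$ has symbol $|\xi|^{-2s}$ and kernel $K(y)=c_{n,s}|y|^{2s-n}$ with $c_{n,s}>0$. Since $K\in L^1+L^\infty$, it maps $L^1\cap L^\infty$ into $L^\infty$. On that space $\int w\,\cK w\,dx=\|\cH w\|_2^2$.

Let $\kappa=(n-2s)c_{n,s}$. Away from the origin, $\nabla K=-\kappa\,yJ$ and $\Delta K=\kappa\beta J$. For $w\in C_c^\infty$, integration by parts over annuli gives
\begin{equation}\label{sing}
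\begin{aligned}
\nabla\cK w(x)&=\kappa\ \pv\int\big(w(x+y)-w(x)\big)\,y\,J(y)\,dy,\\
\Delta\cK w(x)&=\kappa\beta\ \pv\int\big(w(x+y)-w(x)\big)J(y)\,dy .
\end{aligned}
\end{equation}
The second formula is the usual one for $-(-\Delta)^{1-s}w$. In the first, the term with $w(x)$ can be dropped for $|y|>1$, by oddness. Since $\gamma+2s>1$, it follows that
\begin{equation}\label{gradK}
\|\nabla\cK w\|_\infty\le C\big([w]_\gamma+\|w\|_1\big).
\end{equation}
By density, \eqref{gradK} holds in $X_0$ and \eqref{sing} holds in $X_2$. Finally, for $w\in L^2$,
\begin{equation}\label{gagl}
D(w)=\frac1{(2\pi)^{n}}\int|\xi|^{2-2s}|\hat w|^2\,d\xi=\frac{\kappa\beta}2\iint|w(x+y)-w(x)|^2J(y)\,dxdy .
\end{equation}

\section{Comments}\label{sec.comm}

\noindent{\bf The dissipation over infinite time.} Theorem 4.1 of \cite{CV} lists $\nabla\cH u\in L^2(Q)$ among its conclusions. The first energy inequality gives this only in $Q_T$, because $S(u(t))$ is not bounded below as $t\to\infty$. The restriction is unavoidable.

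\begin{prop}
Let $u\ge0$, $u\in C([0,\infty);L^1)$, be a weak solution in every $Q_T$, with constant mass $M>0$. Then $\nabla\cH u\notin L^2(Q)$.
\end{prop}

\begin{proof}
Write $D=D(u(t))$ and $N=n+2-2s$, and suppose that $\int_0^\infty D\,dt<\infty$. Splitting at $|\xi|=D^{1/N}$ and using $|\hat u|\le M$, we find
$$
\int|\xi|^{2\sigma}|\hat u|^2\,d\xi\le CD^{(n+2\sigma)/N}\qquad\mbox{for }\sigma=0\mbox{ and }\sigma=1-2s .
$$
Hence $\|u\nabla\cK u\|_1\le\|u\|_2\|\nabla\cK u\|_2\le CD^{1-1/N}$. The equation and H\"older's inequality in time now give
$$
|\hat u(\xi,t)-\hat u_0(\xi)|\le C|\xi|\,t^{1/N}.
$$
So there is $c>0$ such that $|\hat u(\xi,t)|\ge M/2$ whenever $t\ge1$ and $|\xi|\le ct^{-1/N}$. By \eqref{gagl}, $D\ge c'/t$ for $t\ge1$, with $c'>0$. This is not integrable, a contradiction.
\end{proof}

\noindent{\bf Uniqueness.} Uniqueness of weak solutions is open in several dimensions; see the discussion in \cite{TGJ}. As in \cite{CV}, the propagation theorem is therefore a statement about the constructed solutions. Our proof applies to every limit of the viscous solutions $u^\ve$ as $\ve\to0$.

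\medskip

\noindent{\bf Related models.} The papers \cite{BIK,Im,STV1,STV2} also treat nonlinear pressure laws and nonlinear mobilities. We have not considered those extensions here.

\end{document}
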